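\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}
\newcommand{\av}{\operatorname{av}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\head}[1]{\medskip\noindent\textbf{\emph{#1}}\ }

\begin{document}

\begin{center}
{\large On the optimal cost of nonlinear evolution paths in quantum search\\ with an uncertain energy scale}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study nonlinear evolution paths for searching $N$ items when the strength of the final Hamiltonian is only known to lie in $[1-\sigma,1]$. A path may use ancillas and any driving Hamiltonian that does not depend on the solution. Let $S_+$ and $S_-$ be the time integrals of the positive and negative parts of the coefficient of the final Hamiltonian. Search is known to cost $\Omega(\sigma N)$ when $S_-=0$, and $O(\sqrt N)$ when both signs are freely available. We determine the trade-off between these extremes. If $S_-\le S_+$ and $\sigma S_-\to\infty$, error $\varepsilon$ is attainable, to leading order, exactly when
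\[
\sqrt{S_+S_-}+S_-\ \ge\ \frac{\sqrt N\,\arccos\sqrt\varepsilon}{1-\sigma}.
\]
For every budget $S_-\le k$, the optimal cost at bounded error is $\Theta(\sqrt N+N/(k+1/\sigma))$. The same law governs the number of sign changes and the excitation above the ground state. For $S_-=0$ and $\sigma\sqrt N\to\infty$, the optimal cost is asymptotically $\sigma N\ln(1/\varepsilon)/(2\pi(1-\sigma))$. It is attained by an adiabatic path with no driving term. A corresponding exact formula holds for general cost Hamiltonians when the initial Hamiltonian is a projector.
\end{abstract}

\noindent{\bf Key words:} adiabatic evolution, nonlinear evolution paths, quantum search, time reversal.

\section{Introduction}

An adiabatic algorithm \cite{Farhi} carries the ground state of a simple Hamiltonian $H_i$ to that of a Hamiltonian $H_f$ which encodes a problem. We use the adiabatic theorem in the following form \cite[Theorem 3]{JRS}. Let $H(t)$ be twice continuously differentiable on $[t_a,t_b]$, with a nondegenerate ground state and gap $G(t)$. If the system starts in the ground state, the excited part of the final state has norm at most
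\begin{equation}\label{JRS}
\frac{\|\dot H\|}{G^2}\bigg|_{t_a}+\frac{\|\dot H\|}{G^2}\bigg|_{t_b}
+\int_{t_a}^{t_b}\Big(\frac{\|\ddot H\|}{G^2}+\frac{7\|\dot H\|^2}{G^3}\Big)dt .
\end{equation}
Since the ground projectors have rank one, the ground-state probability of any other initial state also changes by at most (\ref{JRS}).

The path from $H_i$ to $H_f$ need not be linear. One may take general coefficients $f,g$ \cite{Das}, or add a driving Hamiltonian $H_e$ \cite{FGG}:
\begin{equation}\label{path}
H(t)=f(t)H_i+g(t)H_f+H_e(t).
\end{equation}
Sun, Lu and Braunstein \cite{SLB} compared these options for $H_i=I-\pr\alpha$ and $H_f=I-\pr\beta$, with overlap $a=\langle\alpha|\beta\rangle$. They obtained constant running time either by raising $f$ and $g$ to order $1/|a|$, or by adding a multiple of $\ket\alpha\bra\beta+\ket\beta\bra\alpha$. They also proved that without a driving term the gap closes at $a=0$, whatever $f$ and $g$ are. In a search problem $\beta$ is unknown, so a driving term containing $\beta$ has to be built from $H_f$. The natural cost is then $\int|g|\,dt$, which charges for time and energy together. Its optimum for $N$ items is $\Theta(\sqrt N)$ \cite{FG,RC}.

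This optimum relies on an accurate energy scale. Slutskii et al.\ \cite{Slutskii} found that the schedule of Ref.~\cite{RC} needs relative precision about $N^{-1/2}$. Braida et al.\ \cite{Braida} attained the lower bound of Ref.~\cite{FGGN} for general cost Hamiltonians, up to logarithms, with a schedule that needs the position of the avoided crossing to similar precision. An unknown oracle phase can be cancelled if the inverse oracle is available \cite{RG,Tulsi}, which here means allowing $g<0$. Tang and Wright \cite{TW} proved that amplitude amplification requires inverses in general. The closest result to ours is that of Allen, Caro, Chen, Gur and Lowe \cite[Theorem 1.8]{Allen}. In our notation, it says that search with coherent oracle errors of size $\sigma$ needs $\Omega(\sigma N)$ calls when no inverse is available. That order of growth is therefore not new here.

In this paper we ask how much reversed evolution is needed, and what the optimal cost is. Theorem 1 gives the exact asymptotic trade-off between forward and reversed evolution. Theorem 2 gives the optimal order for every budget of reversed evolution, of sign changes, or of excitation energy. Theorem 3 treats paths with no reversal, where it supplies the optimal constant and the dependence on the error, and extends to general cost Hamiltonians. To our knowledge these three results are new.

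Section 2 defines the problem. Section 3 constructs two paths, one with reversal and one without. Section 4 proves that they are optimal, and Section 5 concludes.

\section{The problem}

Let $\ket\beta$ be an unknown basis vector of $\mathbb C^N$, and let $\ket\alpha$ be the uniform superposition. Put
\[
a=N^{-1/2},\quad b=\sqrt{1-a^2},\quad \ket\gamma=\frac{\ket\beta-a\ket\alpha}{b},\quad P=\pr\alpha,\quad P_\beta=\pr\beta .
\]
We take $H_i=I-P$ and $H_f=I-\lambda P_\beta$. The constant $\lambda$ is unknown and satisfies
\[
\lambda_0\le\lambda\le1,\qquad \lambda_0=1-\sigma,\qquad 0<\sigma\le\tfrac12 .
\]
An \emph{algorithm} evolves a finite-dimensional ancilla and the register, for $0\le t\le T$, under
\begin{equation}\label{model}
H(t)=D(t)-\lambda\,K(t)\otimes P_\beta ,
\end{equation}
and then measures the register. Here $D$ and $K$ are Hermitian, bounded and piecewise continuous. They and the initial state are independent of $\beta$ and $\lambda$. The choice $K=g$ includes every path (\ref{path}) whose driving term is independent of $\beta$ and $\lambda$. Intermediate measurements can be deferred to the ancilla.

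The algorithm has \emph{error at most $\varepsilon$} if, for every $\lambda\in[\lambda_0,1]$, the probability of missing $\beta$, averaged over $\beta$, is at most $\varepsilon$. Our constructions meet their error bounds for each $\beta$.

Split $K=K_+-K_-$ into its positive and negative parts. The forward, reversed and total \emph{costs} are
\[
S_\pm=\int_0^T\|K_\pm(t)\|\,dt,\qquad S=S_++S_- .
\]
The term $D$ is free. Complex conjugation of the Schr\"odinger equation exchanges $S_+$ and $S_-$, so it is enough to consider $S_-\le S_+$.

A path has $m$ \emph{reversals} if $[0,T]$ splits into $m+1$ intervals, on each of which $K\ge0$ throughout or $K\le0$ throughout. For such a path, with state $\psi$ and instantaneous ground energy $E_0(t)$, we define the \emph{excitation}
\[
\mathcal E=\av\int_{\{t:\,K_-(t)\ne0\}}\big(\bra\psi H\ket\psi-E_0\big)\,dt .
\]
Here $\av$ is the uniform average over $\beta$ and $\lambda$. Only reversed intervals are counted, which makes lower bounds on $\mathcal E$ stronger.

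We also consider a \emph{general cost Hamiltonian}. Now $\ket\alpha$ is any unit vector, and $h$ is any Hamiltonian with $0\le h\le I$, ground energy $0$ and gap $\Delta$. Write the projection of $\ket\alpha$ onto the ground space as $a\ket\beta$, with $\|\beta\|=1$ and $0<a^2\le1/2$. As in Ref.~\cite{Braida}, put $A_p=\bra\alpha h^{-p}\ket\alpha$, with the inverse taken on the excited space. Then $1/2\le A_1\le1/\Delta$ and $A_2\le A_1/\Delta$. The path starts in $\ket\alpha$ and, up to a multiple of $I$, is
\begin{equation}\label{general}
H(t)=-f(t)P+\lambda g(t)h,\qquad g\ge0,\qquad S=\int_0^T g\,dt .
\end{equation}
The error is the probability of ending outside the ground space of $h$. The evolution stays in the span of the vectors $h^j\ket\alpha$. We always work in this subspace, where $\ket\beta$ is the only ground state of $h$. Search is the case $h=I-P_\beta$, for which $\Delta=1$ and $A_1=A_2=b^2$.

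\section{Two different models for solving the problem}

\subsection{Building a driving Hamiltonian by reversal}

Put $\Gamma=\pr\gamma$ and $X=\ket\alpha\bra\gamma+\ket\gamma\bra\alpha$. The driving term of Ref.~\cite{SLB} is $bX+2aP$. We generate $X$ by alternating long, weak forward steps with short, strong reversed steps. Cancelling an unknown phase by reversal is the idea of Refs.~\cite{RG,Tulsi}. Exposing only a small amplitude to the oracle is in the spirit of Ref.~\cite{BY}.

Take one ancilla qubit. For $-1\le\eta\le1$ define the isometry
\[
J_\eta\ket x=\ket1\otimes P\ket x+\big(\eta\ket1+\sqrt{1-\eta^2}\,\ket0\big)\otimes(I-P)\ket x .
\]
It is independent of $\beta$, and
\[
J_\eta^\dagger(\pr1\otimes P_\beta)J_\eta=a^2P+\eta abX+\eta^2b^2\Gamma,\qquad J_\eta^\dagger(\pr1\otimes P)J_\eta=P .
\]
Fix $0<\eta\le1$ and set
\[
\phi_+=\frac a{\eta b},\qquad\phi_-=\frac ab,\qquad G_\pm=\lambda(\Gamma\pm\phi_\pm X+\phi_\pm^2P)+\lambda_0P .
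\]

A \emph{forward step of length $s$} encodes the register with $J_\eta$. It then applies, for time $s/(\eta b)^2$,
\[
K=\pr1,\qquad D=\Lambda(I-J_\eta J_\eta^\dagger)-\lambda_0\eta^2b^2\,\pr1\otimes P .
\]
As $\Lambda\to\infty$, the evolution on the range of $J_\eta$ converges to the one generated by $J_\eta^\dagger HJ_\eta=-\eta^2b^2G_+$. This is the strong-coupling Zeno limit \cite{Zeno}. The step thus acts as $e^{isG_+}$, with an error that can be made arbitrarily small at no cost.

A \emph{reversed step of length $s$} encodes with $J_{-1}$. It applies $K=-\pr1$ and $D=\lambda_0b^2\pr1\otimes P$ for time $s/b^2$, and acts exactly as $e^{-isG_-}$. During this step $0\le H\le2I$. Changes of encoding are made by $D$ alone, with $K=0$.

A \emph{cycle of length $\theta$} is
\[
W(\theta)=e^{-i\theta G_-/2}\,e^{i\theta G_+}\,e^{-i\theta G_-/2}.
\]
All of this takes place in the plane spanned by $\ket\alpha$ and $\ket\gamma$. There, expand about $G_0=\lambda_0I+(\lambda-\lambda_0)\Gamma$. At zeroth order the three factors cancel. At first order the forward step contributes
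\[
i\lambda\phi_+\int_{-\theta/2}^{\theta/2}e^{-isG_0}Xe^{isG_0}\,ds
=i\lambda\phi_+\,\theta\,\sinc\frac{(\lambda-\lambda_0)\theta}2\;X ,
\]
where $\sinc x=(\sin x)/x$. The two reversed steps contribute the two halves of the same integral, with $\phi_-$ in place of $\phi_+$. For $\phi_+\le1$ the Dyson series therefore gives
\[
W(\theta)=\exp\Big(i\lambda(\phi_++\phi_-)\,\theta\,\sinc\frac{(\lambda-\lambda_0)\theta}2\;X\Big)+O\big(\phi_+^2\theta(1+\theta)\big).
\]

Start in $\ket\alpha$ and run cycles of lengths $\theta_1,\dots,\theta_L$, with sum $Z$ and maximum $\theta_{\max}$. The costs are
\begin{equation}\label{costs}
S_-=\frac Z{b^2},\qquad S_+=\frac Z{\eta^2b^2},\qquad m=2L,\qquad\mathcal E\le2S_- .
\end{equation}
Define
\begin{equation}\label{Phi}
\Phi=(\phi_++\phi_-)Z=ab\big(\sqrt{S_+S_-}+S_-\big).
\end{equation}
If $\Phi=O(1)$ and $Z$ is large, then $\phi_+=O(1/Z)$. The leading exponentials commute, so the final state is within $O((1+\theta_{\max})/Z)$ of $e^{i\Omega X}\ket\alpha$. The success probability is thus at least
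\begin{equation}\label{success}
b^2\sin^2\Omega-O\Big(\frac{1+\theta_{\max}}Z\Big),\qquad
\Omega=\lambda\Phi\sum_{l=1}^L\frac{\theta_l}Z\,\sinc\frac{(\lambda-\lambda_0)\theta_l}2 .
\end{equation}

It remains to choose the cycle lengths so that $\Omega$ hardly depends on $\lambda$. For $x\ge0$,
\[
\frac1{1+x}=\int_0^\infty e^{-r}e^{-rx}dr=\int_{-\infty}^\infty\rho(s)\cos(xs)\,ds,\qquad
\rho(s)=\frac1\pi\int_0^\infty\frac{re^{-r}}{r^2+s^2}\,dr .
\]
The probability density $\rho$ is even and decreases in $|s|$. It is therefore a mixture of uniform densities on intervals $[-\vartheta/2,\vartheta/2]$, and $1/(1+x)$ is the same mixture of the functions $\sinc(x\vartheta/2)$. Given $\zeta>0$, truncating and discretizing the mixture gives finitely many $\vartheta_j>0$ and probabilities $p_j$ with
\[
\Big|\sum_jp_j\sinc\frac{x\vartheta_j}2-\frac1{1+x}\Big|\le\zeta\qquad(0\le x\le1).
\]
For a target total length $Z$, use $\lfloor p_j\lambda_0Z/\vartheta_j\rfloor$ cycles of length $\vartheta_j/\lambda_0$ for each $j$. Rounding loses only a bounded length. With $x=(\lambda-\lambda_0)/\lambda_0$ we have $1/(1+x)=\lambda_0/\lambda$. Hence, as $Z\to\infty$ with $\zeta$ fixed,
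\begin{equation}\label{flat}
\Omega=\lambda_0\Phi\,\big(1+O(\zeta)+o(1)\big)\qquad\text{uniformly for }\lambda\in[\lambda_0,1].
\end{equation}

\subsection{Using an interpolating path without reversal}

We now treat the general problem (\ref{general}) with $g=1$, and write $f=\mu/A_1$. We first show that the gap satisfies
\begin{equation}\label{gap}
G\ge\Delta\,|\lambda-\mu| .
\end{equation}
Suppose $\mu>\lambda$. The second eigenvalue is nonnegative, because $H$ is a rank-one perturbation of $\lambda h\ge0$. The trial vector $h^{-1}\ket\alpha$ has mean energy $-(\mu-\lambda)A_1/A_2\le-\Delta(\mu-\lambda)$, which proves (\ref{gap}). Suppose instead $0\le\mu<\lambda$. The ground energy is at most $\bra\beta H\ket\beta\le0$. For $v\perp\beta$, the Cauchy--Schwarz inequality gives $|\langle\alpha|v\rangle|^2\le A_1\bra vh\ket v$, so $\bra vH\ket v\ge(\lambda-\mu)\Delta\|v\|^2$. The min--max principle then gives (\ref{gap}).

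Our schedule is a truncation of the solvable protocol $f=\kappa/t$ of Yan and Sinitsyn \cite{YS}. Started in $\ket\alpha$ at $t\to0^+$, that protocol reaches $\ket\beta$ as $t\to\infty$ with probability
\begin{equation}\label{YS}
\frac{1-e^{-2\pi\kappa a^2}}{1-e^{-2\pi\kappa}},
\end{equation}
whatever $\lambda$ is.

For completeness we recall the derivation. Let $0=e_0<e_1<\cdots$ be the eigenvalues of $\lambda h$, and let $w_j$ be their weights in $\ket\alpha$, so that $w_0=a^2$. Put $B(z)=\prod_j(z-e_j)^{-i\kappa w_j}$, with downward cuts and arguments in $(-\pi/2,3\pi/2)$. Then $B'=-i\kappa B\bra\alpha(z-\lambda h)^{-1}\ket\alpha$. Integration by parts shows that
\[
\ket{\psi(t)}=\int e^{-izt}B(z)(z-\lambda h)^{-1}\ket\alpha\,dz
\]
solves the Schr\"odinger equation, where the contour comes from $-i\infty$, encircles all cuts and returns. Hankel's formula shows that $C(\kappa)=\int e^{-iz}z^{-1-i\kappa}dz$ satisfies $|C(\kappa)|^2=2\pi(e^{2\pi\kappa}-1)/\kappa$. Rescaling $z$ by $1/t$ gives $t^{-i\kappa}\ket{\psi(t)}\to C(\kappa)\ket\alpha$ as $t\to0$. As $t\to\infty$, the loop around $e_0$ contributes to $\langle\beta|\psi\rangle$ a term whose modulus tends to $a|C(\kappa a^2)|e^{\pi\kappa(1-a^2)}$. The other loops contribute $O(1/t)$. Dividing by $|C(\kappa)|$ and squaring gives (\ref{YS}).

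Fix $0<\varepsilon'<\varepsilon$ and put $\kappa=\ln(1/\varepsilon')/(2\pi a^2)$, so that (\ref{YS}) is at least $1-\varepsilon'$. Let $0<d\le1/4$ and $\tau=\kappa d$. The algorithm has three stages, each with its own clock.
\begin{enumerate}
\item Take $\mu=1+d(\tau/t)^2$ up to $t=\tau$. Start at a positive time so small that $\ket\alpha$ is as close as desired to the ground state.
\item Take $\mu=\kappa A_1/t$ from $t_1=\kappa A_1/(1+d)$ to $t_2=\kappa A_1/(\lambda_0-d)$.
\item Take $\mu=\lambda_0-d\tau^2/(\tau-t)^2$ from $t=0$ until $\mu=0$.
\end{enumerate}
In stages 1 and 3, let $q$ be the distance from $\mu$ to $[\lambda_0,1]$. Then
\[
G\ge\Delta q,\qquad\frac{|\dot q|}{q^2}\le\frac2{d\tau},\qquad\frac{|\ddot q|}{q^2}=\frac6{d\tau^2},\qquad\frac{\dot q^2}{q^3}=\frac4{d\tau^2}.
\]
So (\ref{JRS}) is $O(\Delta^{-3}/(\kappa d^2))$ for these stages.

The same bound holds for the two discarded parts of the solvable protocol. On $[t_2,\infty)$ it follows from $|\dot\mu|=\mu^2/(\kappa A_1)$, $|\ddot\mu|=2\mu^3/(\kappa A_1)^2$ and $G\ge\Delta(\lambda_0-\mu)$, on integrating over $0<\mu\le\lambda_0-d$. On $(0,t_1]$, use $\kappa\ln t$ as the time variable. The Hamiltonian becomes $\lambda xh-P$, with $x=t/\kappa\le A_1/(1+d)$. Its first two derivatives have norms at most $x/\kappa$ and $x/\kappa^2$, and its gap is at least $\Delta(A_1-x)$. Integrating with the time element $\kappa\,dx/x$ gives the bound.

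Thus both the algorithm and the solvable protocol enter stage 2 near the ground state. They evolve identically during stage 2, and both nearly conserve the ground-state probability afterwards. The error of the algorithm is at most $\varepsilon'+O(\Delta^{-3}/(\kappa d^2))$, and its cost is $\kappa A_1(\sigma/\lambda_0+O(d))$. Take $d$ to be a sufficiently large constant times $\Delta^{-3/2}\kappa^{-1/2}$. This is allowed when $a\le c\Delta^{3/2}$, and gives error at most $\varepsilon$ with
\begin{equation}\label{forward}
S\le\frac{A_1\sigma}{2\pi a^2\lambda_0}\ln\frac1{\varepsilon'}+O\Big(\frac{\Delta^{-5/2}}a\Big).
\end{equation}
Here $c$ and the implied constant depend only on $\varepsilon$ and $\varepsilon'$. For search, the cost is $O(\sigma N+\sqrt N)$.

\section{The theorems}

Consider any algorithm (\ref{model}). Write $V=K\otimes P_\beta$ and $V_\pm=K_\pm\otimes P_\beta$. Let $\psi_\lambda(t)$ be its state, with the dependence on $\beta$ suppressed. Let $\chi(t)$ be the state evolved by $D$ alone, which is independent of $\beta$ and $\lambda$. Then
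\begin{equation}\label{ref}
\av\|P_\beta\chi\|^2=a^2,\qquad\av\bra\chi V_\pm\ket\chi\le a^2\|K_\pm\| .
\end{equation}
Also $|\langle\chi|\psi_\lambda\rangle|\le\|(I-P_\beta)\psi_\lambda\|+\|P_\beta\chi\|$. So an algorithm with error at most $\varepsilon$ satisfies, for each $\lambda\in[\lambda_0,1]$,
\begin{equation}\label{end}
\big(\av_\beta|\langle\chi(T)|\psi_\lambda(T)\rangle|^2\big)^{1/2}\le\sqrt\varepsilon+a .
\end{equation}

Fix $0<\delta\le\sigma$ and put $\lambda_1=\lambda_0+\delta$. In the next lemma and in Theorems 1 and 2, averages over $\lambda$ in the lower-bound proofs are taken on $[\lambda_0,\lambda_1]$. Define the vector
\[
v(t)=\frac1\delta\int_{\lambda_0}^{\lambda_1}\frac\lambda{\lambda_1}\,\psi_\lambda(t)\,d\lambda ,
\]
which has norm at most one. For a time interval $J$, put
\[
y(t)=\av\operatorname{Re}\langle\chi|\psi_\lambda\rangle,\qquad
S_\pm^J=\int_J\|K_\pm\|\,dt,\qquad Q_\pm^J=\av\int_J\bra vV_\pm\ket v\,dt .
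\]
The second inequality below is the hybrid argument of Ref.~\cite{FG}. The first says that the forward and reversed exposures of $v$ to the oracle must balance. It can be viewed as an adversary bound that distinguishes an oracle from its inverse, as in Ref.~\cite{BY}.

\head{Lemma 1} For every interval $J=[t',t'']$,
\begin{align}
|Q_+^J-Q_-^J|&\le2\pi/\delta,\label{balance}\\
|y(t'')-y(t')|&\le\lambda_1a\Big(\sqrt{S_+^JQ_+^J}+\sqrt{S_-^JQ_-^J}\Big),\label{progress}\\
Q_-^J&\le\av\int_J\bra{\psi_\lambda}V_-\ket{\psi_\lambda}\,dt .\label{convex}
\end{align}

\head{Proof} Fix $\beta$ and put $x_\lambda=(\lambda/\lambda_1)\psi_\lambda$. The Schr\"odinger equation gives
\[
\frac d{dt}\langle x_\lambda|x_{\lambda'}\rangle=-i(\lambda-\lambda')\bra{x_\lambda}V\ket{x_{\lambda'}} .
\]
Divide by $\lambda-\lambda'$ and integrate over $J$ and over $\lambda,\lambda'\in[\lambda_0,\lambda_1]$ with $|\lambda-\lambda'|>r$. Letting $r\to0$, we obtain
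\[
\int_J\bra vV\ket v\,dt=\bigg[\frac i{\delta^2}\ {\rm p.v.}\!\iint\frac{\langle x_\lambda|x_{\lambda'}\rangle}{\lambda-\lambda'}\,d\lambda\,d\lambda'\bigg]_{t'}^{t''}.
\]
The kernel $1/(\lambda-\lambda')$ is $\pi$ times that of the Hilbert transform, so it has norm $\pi$ on $L^2(\mathbb R)$. Apply this to each coordinate of $x_\lambda$. Since $\int\|x_\lambda\|^2d\lambda\le\delta$, the bracket has modulus at most $\pi/\delta$ at each endpoint. Averaging over $\beta$ proves (\ref{balance}).

Next, $\frac d{dt}\langle\chi|\psi_\lambda\rangle=i\lambda\bra\chi V\ket{\psi_\lambda}$. Hence
\[
|\dot y|\le\lambda_1\av|\bra\chi V\ket v|\le\lambda_1\sum_\pm\av\Big(\bra\chi V_\pm\ket\chi^{1/2}\bra vV_\pm\ket v^{1/2}\Big).
\]
The Cauchy--Schwarz inequality over $\beta$ and $t$, together with (\ref{ref}), gives (\ref{progress}). Finally, (\ref{convex}) follows from the convexity of the quadratic form $V_-\ge0$. \hfill$\Box$

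\head{Theorem 1} Fix $0<\varepsilon<1$ and let $N\to\infty$, with $\sigma$ allowed to depend on $N$. Let $S_-\le S_+$ be budgets with $\sigma S_-\to\infty$. If an algorithm within these budgets has error at most $\varepsilon$, then
\begin{equation}\label{main}
\sqrt{S_+S_-}+S_-\ge(1-o(1))\,\frac{\sqrt N\arccos\sqrt\varepsilon}{1-\sigma}.
\end{equation}
Conversely, suppose that (\ref{main}) holds with a fixed constant larger than one in place of $1-o(1)$. Then for large $N$ there is an algorithm within these budgets that has error at most $\varepsilon$.

\head{Proof} Fix an angle $0<\omega<\arccos\sqrt\varepsilon$ and an integer $n\ge1$, and put $\omega_j=j\omega/n$. We have $y(0)=1$, and (\ref{end}) gives $y(T)<\cos\omega$ for large $N$. Let $t_j$ be the first time at which $y=\cos\omega_j$. A superscript $j$ will refer to the interval $[t_{j-1},t_j]$.

On this interval, $\av|\langle\chi|\psi_\lambda\rangle|^2\ge y^2\ge\cos^2\omega_j$. Moreover,
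\[
\|P_\beta\psi_\lambda\|\le\big\|\psi_\lambda-\langle\chi|\psi_\lambda\rangle\chi\big\|+\|P_\beta\chi\| .
\]
By Minkowski's inequality, $(\av\|P_\beta\psi_\lambda\|^2)^{1/2}\le r_j$, where $r_j=\sin\omega_j+a$. Now (\ref{convex}) and (\ref{balance}) give
\[
Q_-^j\le r_j^2S_-^j,\qquad Q_+^j\le r_j^2S_-^j+2\pi/\delta .
\]
Insert these in (\ref{progress}) and divide by $r_j$:
\[
\frac{\cos\omega_{j-1}-\cos\omega_j}{r_j}\le\lambda_1a\bigg(\sqrt{S_+^j\Big(S_-^j+\frac{2\pi}{\delta r_j^2}\Big)}+S_-^j\bigg).
\]
Sum over $j$ and use the Cauchy--Schwarz inequality. With $C_n=2\pi\sum_{j=1}^n\sin^{-2}\omega_j$, which is independent of $N$, this gives
\[
\sum_{j=1}^n\frac{\cos\omega_{j-1}-\cos\omega_j}{\sin\omega_j+a}\le\lambda_1a\Big(\sqrt{S_+(S_-+C_n/\delta)}+S_-\Big).
\]
Choose $\delta=\min(\sigma,S_-^{-1/2})$. Then $\lambda_1/\lambda_0\to1$ and $\delta S_-\to\infty$, so the right side is $(1+o(1))\lambda_0a(\sqrt{S_+S_-}+S_-)$. By concavity of the sine, $\sin\omega_{j-1}/\sin\omega_j\ge(j-1)/j$. So the limit of the left side is at least $(\omega/n)\sum_{j=1}^n(1-1/j)$. Letting $n\to\infty$ and then $\omega\to\arccos\sqrt\varepsilon$ proves (\ref{main}).

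For the converse, we can lower the budgets so that $\lambda_0\Phi$ in (\ref{Phi}) equals a fixed angle strictly between $\arccos\sqrt\varepsilon$ and $\pi/2$. To do so, first cap $S_-$ at $\Phi/(2ab)$ and then lower $S_+$. This preserves $S_-\le S_+$ and $S_-\to\infty$. Use Section 3.1 with $\eta=\sqrt{S_-/S_+}$ and $Z=b^2S_-$. For $\zeta$ small enough, (\ref{success}) and (\ref{flat}) give success probability at least $1-\varepsilon$ for every $\lambda$ and all large $N$. \hfill$\Box$

\medskip
At $S_+=S_-$ the optimal total cost is $\sqrt N\arccos(\sqrt\varepsilon)/\lambda_0$ to leading order. This equals the cost of the algorithm of Ref.~\cite{FG} tuned to the known strength $\lambda_0$. The next theorem also covers budgets too small for Theorem 1.

\head{Theorem 2} Let $N$ exceed an absolute constant, and let $0<\sigma\le1/2$ and $k\ge0$. The least cost of an algorithm with error at most $1/3$ and $S_-\le k$ is
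\[
S=\Theta\Big(\sqrt N+\frac N{k+1/\sigma}\Big),
\]
with absolute implied constants. The same holds if the constraint $S_-\le k$ is replaced by $m\le\sigma k$, or by $\mathcal E\le k$.

\head{Proof} Take $\delta=\sigma$ and $J=[0,T]$, and put $Q=Q_++Q_-$. By (\ref{end}) and (\ref{progress}),
\[
SQ\ge\big(1-3^{-1/2}-a\big)^2N=\Omega(N).
\]
Since $Q\le S$, this gives $S=\Omega(\sqrt N)$. We may assume $S\le N$, and it remains to show that $Q=O(k+1/\sigma)$.

If $S_-\le k$, then (\ref{balance}) gives $Q\le2\pi/\sigma+2Q_-\le2\pi/\sigma+2k$.

If there are $m$ reversals, one of $Q_\pm^J$ vanishes on each of the $m+1$ intervals. Applying (\ref{balance}) to each interval gives $Q\le2\pi(m+1)/\sigma$.

If $\mathcal E\le k$, consider a time at which $K\le0$, so that $H=D+\lambda V_-$. Let $\varphi$ be a ground state of $D$, with energy $E_D$. Then
\[
E_0\le E_D+\lambda\bra\varphi V_-\ket\varphi,\qquad
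\bra{\psi_\lambda}H\ket{\psi_\lambda}\ge E_D+\lambda\bra{\psi_\lambda}V_-\ket{\psi_\lambda}.
\]
Since $\varphi$ is independent of $\beta$, we have $\av\bra\varphi V_-\ket\varphi\le a^2\|K_-\|$. Subtracting the two inequalities and using (\ref{convex}) gives $Q_-\le\mathcal E/\lambda_0+a^2S_-\le2k+1$. Then (\ref{balance}) completes the lower bound.

For the upper bound, put $L=\lfloor\sigma\min(k,\sqrt N)/4\rfloor$. If $L$ is below a suitable absolute constant, then $k=O(1/\sigma)$ or $\sigma=O(N^{-1/2})$. In either case the path of Section 3.2 has the stated cost, with $S_-=m=\mathcal E=0$.

Otherwise use $L$ cycles of length $1/\sigma$ from Section 3.1, so that $Z=L/\sigma$. Since $2aZ/b<2.1$, we can choose $\eta\in(0,1)$ with $\Phi=2.1$. The sinc factors in (\ref{success}) lie in $[0.958,1]$, so $1\le\Omega\le2.1$ and $\sin^2\Omega>0.7$. The success probability is therefore at least $0.7b^2-O(1/L)\ge2/3$. All three constraints hold by (\ref{costs}), and (\ref{Phi}) gives $S=O(N/Z)$, which is of the stated order. \hfill$\Box$

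\medskip
For fixed $\sigma$, cost $O(\sqrt N)$ thus requires $\Omega(\sqrt N)$ reversals and excitation $\Omega(\sqrt N)$. A path with boundedly many reversals, or with bounded excitation, costs $\Omega(N)$ whatever its driving Hamiltonian is.

The exact cost without reversal comes from a sum rule. The function theory behind it is classical. It is the same as in the Bode--Fano bound \cite{Fano} and in the Julia--Carath\'eodory theorem.

\head{Lemma 2} Let $U_\lambda(t)$ be the propagator of $D(t)-\lambda V(t)$, where $D$ is Hermitian and $V\ge0$. For a unit vector $\chi_0$, put $\chi(t)=U_0(t)\chi_0$ and $F(\lambda)=\bra{\chi(T)}U_\lambda(T)\ket{\chi_0}$. Then
\[
\int_{-\infty}^\infty\ln\frac1{|F(\lambda)|^2}\,\frac{d\lambda}{\lambda^2}\le2\pi M,\qquad M=\int_0^T\bra\chi V\ket\chi\,dt .
\]

\head{Proof} By the Dyson series, $F$ is entire and $F(z)=1+iMz+O(z^2)$. For $\operatorname{Im}z\ge0$, any solution satisfies
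\[
\frac d{dt}\|\psi\|^2=-2\operatorname{Im}z\,\bra\psi V\ket\psi\le0 .
\]
So $|F|\le1$ in the upper half-plane. Jensen's inequality for bounded analytic functions \cite[Chapter II]{Garnett} gives, for $s>0$,
\[
\ln|F(is)|\le\frac1\pi\int_{-\infty}^\infty\frac{s\,\ln|F(\lambda)|}{\lambda^2+s^2}\,d\lambda .
\]
The left side is $-Ms+O(s^2)$. Multiply by $-2\pi/s$ and let $s\downarrow0$, using monotone convergence. \hfill$\Box$

\head{Theorem 3} (i) Every search algorithm with $K\ge0$ and error at most $\varepsilon$ satisfies
\[
S\ge\frac{\sigma N}{2\pi(1-\sigma)}\,\ln\frac1{(\sqrt\varepsilon+N^{-1/2})^2}.
\]
(ii) For every cost Hamiltonian $h$, every path (\ref{general}) with error at most $\varepsilon$ for all $\lambda\in[\lambda_0,1]$ satisfies
\[
S\ge\frac{A_1\sigma}{2\pi a^2(1-\sigma)}\,\ln\frac1{(\sqrt\varepsilon+\nu)^2},\qquad\nu=\frac{a\sqrt{A_2}}{A_1}.
\]
This holds even if $f$ and $g$ are chosen with full knowledge of $h$.

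For fixed $0<\varepsilon<1$, both bounds are attained up to a factor $1+o(1)$. This holds in (i) when $\sigma\sqrt N\to\infty$, and in (ii) when $a=o(\sigma\Delta^{5/2})$.

\head{Proof} (i) Apply Lemma 2 for each $\beta$ and average. By (\ref{ref}), the average of $M$ is at most $S/N$. By (\ref{end}) and the convexity of $-\ln$, the average of $\ln|F(\lambda)|^{-2}$ is at least $\ln(\sqrt\varepsilon+a)^{-2}$ on $[\lambda_0,1]$. The integrand is nonnegative elsewhere, and $\int_{\lambda_0}^1\lambda^{-2}d\lambda=\sigma/(1-\sigma)$. This proves (i).

(ii) Consider the unit vector
\[
\ket u=\frac{\ket\beta-(a/A_1)h^{-1}\ket\alpha}{\sqrt{1+\nu^2}} .
\]
It satisfies $\langle\alpha|u\rangle=0$ and $\bra uh\ket u\le a^2/A_1$. Apply Lemma 2 with $D=-fP$, $V=gh$ and $\chi_0=u$, replacing $\lambda$ by $-\lambda$. Since $Pu=0$, we have $\chi(t)=u$ and $M\le a^2S/A_1$.

Let $U$ be the propagator of (\ref{general}) at some $\lambda\in[\lambda_0,1]$. Since $u\perp\alpha$, unitarity gives
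\[
|\bra uU\ket u|\le\big(1-|\bra uU\ket\alpha|^2\big)^{1/2}.
\]
The right side is the trace distance between the states $u$ and $U\alpha$. Their distances from $\beta$ are at most $\nu$ and $\sqrt\varepsilon$, respectively. Thus $|F|\le\sqrt\varepsilon+\nu$ on the relevant interval, and (ii) follows as before.

Under the stated conditions, $\nu\le a\sqrt{2/\Delta}\to0$ and the last term of (\ref{forward}) is negligible. Letting $\varepsilon'\uparrow\varepsilon$ in (\ref{forward}) proves attainment. \hfill$\Box$

\medskip
For $g\ge0$, part (ii) is a quantitative extension of the zero-overlap obstruction of Ref.~\cite{SLB}, and it needs no adiabatic assumption. It also limits the speedup obtained there by raising the energy. To keep the running time constant, $g$ must reach order $\sigma/a^2$, which exceeds $1/a$ once $\sigma\gg a$. Rescaling $h$ moves the avoided crossing, so the precision requirement of Ref.~\cite{Braida} cannot be removed by a better choice of $f$ and $g\ge0$.

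\section{Conclusion}

We have determined the cost of nonlinear search paths when the energy scale of the final Hamiltonian is uncertain. Without reversal, the truncated $1/t$ schedule is asymptotically optimal for $\sigma\gg N^{-1/2}$, and no driving Hamiltonian independent of the solution improves even its leading constant. With reversal, the driving term of Ref.~\cite{SLB} can essentially be built from the oracle. The optimal way to do so obeys $\sqrt{S_+S_-}+S_-\sim\sqrt N\arccos(\sqrt\varepsilon)/(1-\sigma)$.

Two limitations remain. When $S_-$ is of order $1/\sigma$, we know the optimal cost only up to constant factors. Also, the construction with reversal uses strong oracle-independent pulses, which our cost does not count. We do not know whether its leading constant survives a fixed bound on the driving Hamiltonian.

\end{document}
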